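\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title{Uniqueness and stability for the covariogram \\ of a centrally symmetric set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K \subset \R^n$ be a bounded, centrally symmetric, measurable set. We prove that $K$ is determined up to translation, among all measurable sets, by its covariogram, or equivalently by the modulus of its Fourier transform. In particular the covariogram detects central symmetry, with no assumption of convexity or regularity. We also prove a logarithmic stability estimate, and show that without symmetry uniqueness fails for $n \ge 3$ even among smooth domains diffeomorphic to a ball.
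\end{abstract}

\section{Introduction}

Let $E \subset \R^n$, $n \ge 1$, be a measurable set with finite, positive Lebesgue measure $|E|$. Its covariogram is the function
\[
 g_E(x) = |E \cap (E + x)|.
\]
The Fourier transform of $g_E$ is $|\widehat{\one_E}|^2$, the diffraction pattern of $E$, so recovering $E$ from $g_E$ is the phase retrieval problem for sets. It arises in stochastic geometry, optics and the theory of quasicrystals. Throughout we identify sets that differ by a null set.

Translations and point reflections leave $g_E$ unchanged. One would like to know which sets are determined up to these ambiguities, which geometric properties can be read from $g_E$, and how stably. We refer to the survey of Bianchi \cite{bianchi-survey} for the history of these questions.

Most of the literature concerns Matheron's problem, in which both $E$ and its competitors are convex bodies. Uniqueness was proved in the plane by Averkov and Bianchi \cite{averkov-bianchi}, and in $\R^3$ in a recent preprint of Liu, Lu, Sun and Yang \cite{llsy}. It fails for $n \ge 4$ \cite{bianchi05}, but holds in all dimensions among sufficiently smooth bodies of positive curvature \cite{bianchi16}. Without convexity there are non-congruent polygons with equal covariograms \cite{ggz}. On the positive side, a planar convex body is determined within certain classes of non-convex sets \cite{bbd}, and almost every finite union of intervals is determined \cite{xia-xu}.

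We say $E$ is centrally symmetric if $-E$ is a translate of $E$. Two bounded sets with the same covariogram that are \emph{both} centrally symmetric are translates, since a real analytic function is determined up to sign by its square; see \cite{cabo}. By the Brunn--Minkowski inequality, a centrally symmetric convex body is determined among convex bodies. The question in general is whether a set that is not symmetric can have the covariogram of one that is. Averkov \cite{averkov} excluded this in two discrete cases, and a version for binary sequences is proved in \cite{wong}. To our knowledge the question has remained open for general sets, even for compact sets equal to the closure of their interior.

Our first result settles it for all bounded sets.

\begin{theorem}
\label{uniqueness}
Let $K \subset \R^n$ be a bounded, centrally symmetric, measurable set. If $E \subset \R^n$ is measurable and $g_E = g_K$, then $E$ is a translate of $K$.
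\end{theorem}

The proof is short. Since $\one_E^2 = \one_E$, the moment of inertia of $E$ can be computed in two ways: from the covariogram, and as the Dirichlet energy of $\widehat{\one_E}$. Comparing the two shows that $g_E$ determines a weighted Dirichlet energy of the unknown phase. This gives an explicit test for symmetry, Proposition \ref{test}.

Carrying the comparison to complex frequencies gives a more general statement, in which $K$ need be neither symmetric nor bounded.

\begin{theorem}
\label{powers}
Let $K \subset \R^n$ be measurable, with $0 < \int_K e^{c|x|}\, dx < \infty$ for some $c > 0$. Let $u_1, \dots, u_m : \R^n \to [0, 1]$ be measurable functions such that
\[
 u_1 * \dots * u_m = \one_K * \dots * \one_K \qquad (m \text{ factors}).
\]
Then $u_j = \one_{K + a_j}$ almost everywhere, for vectors $a_j$ with $a_1 + \dots + a_m = 0$.
\end{theorem}

With $u_1 = \one_E$ and $u_2 = \one_{-E}$, this extends Theorem \ref{uniqueness} to sets with an exponential moment. Both theorems are proved in section 3.

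Our next result is a stability estimate. It requires some regularity of $K$, but nothing of the competitor. We write $B_R(y)$ for the closed ball with center $y$ and radius $R$, and $B_R = B_R(0)$.

\begin{theorem}
\label{stability}
Let $K = -K \subset B_R$ be measurable, with $|K| \ge v > 0$, and suppose that for some $M > 0$ and $0 < s \le 1$,
\begin{equation}
\label{modulus}
 |K \sd (K + h)| \le M|h|^s \quad \text{for all } h \in \R^n.
\end{equation}
There exist $C, \epsilon_0 > 0$, depending only on $n, R, v, M, s$, such that if $E$ is measurable and $\sup |g_E - g_K| \le \epsilon$ with $0 < \epsilon \le \epsilon_0$, then for some $a \in \R^n$,
\[
 |E \sd (K + a)| \le C \left( \frac{\log\log(1/\epsilon)}{\log(1/\epsilon)} \right)^s.
\]
\end{theorem}

Condition \eqref{modulus} holds with $s = 1$ for every set of finite perimeter. The proof occupies section 4.

Finally, in view of \cite{bianchi16}, one may ask whether smoothness and trivial topology could take the place of symmetry. In section 5 we show that they cannot.

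\begin{theorem}
\label{balls}
For each $n \ge 3$ there are two non-congruent compact domains in $\R^n$ with $C^\infty$ boundary, both diffeomorphic to the closed ball, that have the same covariogram.
\end{theorem}

\section{Covariograms}

We begin with notation and the identity on which Theorems \ref{uniqueness} and \ref{stability} rest. The Fourier transform is $\widehat{u}(\xi) = \int e^{-ix\cdot\xi} u(x)\, dx$. We have $g_E(0) = |E|$ and $g_E = \one_E * \one_{-E}$. Hence $\widehat{g_E} = |\widehat{\one_E}|^2$, and for measurable $\phi \ge 0$,
\begin{equation}
\label{pairs}
 \int \phi(x) g_E(x)\, dx = \int_E \int_E \phi(y - z)\, dy\, dz.
\end{equation}
In particular $\int g_E = |E|^2$, and for $d > 0$,
\begin{equation}
\label{far}
 \int_{|x| > d} g_E(x)\, dx = \int_E |E \setminus B_d(y)|\, dy.
\end{equation}
Thus $E$ is bounded, up to a null set, whenever $g_E$ has compact support.

If $E$ is bounded, then $\widehat{\one_E}$ is real analytic with bounded derivatives. Its zero set is null, and its modulus is Lipschitz.

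\begin{defn}
The \emph{defect} of a bounded set $E$ of positive measure is
\[
 D(E) = \frac{1}{2 g_E(0)} \int |x|^2 g_E(x)\, dx - (2\pi)^{-n} \int \left| \nabla \sqrt{\widehat{g_E}}\,(\xi) \right|^2 d\xi.
\]
\end{defn}

Note that $D(E)$ depends only on the covariogram.

\begin{lemma}
\label{identity}
Let $E$ be bounded, of positive measure and with centroid at the origin, and let $G = \widehat{\one_E}$. Then
\[
 D(E) = (2\pi)^{-n} \int_{\{G \neq 0\}} |G|^2\, |\nabla \theta|^2\, d\xi,
\]
where $\theta$ denotes any local smooth branch of the argument of $G$.
\end{lemma}

\begin{proof}
Take $\phi(x) = |x|^2$ in \eqref{pairs}. The cross term vanishes since the centroid is at the origin. Using $\one_E^2 = \one_E$ and Plancherel's theorem, we obtain
\[
 \frac{1}{2|E|} \int |x|^2 g_E\, dx = \int_E |x|^2\, dx = \int |x \one_E(x)|^2\, dx = (2\pi)^{-n} \int |\nabla G|^2\, d\xi.
\]
Now $\sqrt{\widehat{g_E}} = |G|$, and off the null set $\{G = 0\}$ we have
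\[
 |\nabla G|^2 = \bigl|\nabla |G|\bigr|^2 + |G|^2 |\nabla\theta|^2. \qedhere
\]
\end{proof}

The last splitting is classical. It underlies the inequality $|\nabla|G|| \le |\nabla G|$ \cite{lieb-loss}, and the formula of signal analysis that expresses the duration of a pulse through its spectral amplitude and group delay. What is special to sets is that the total energy $\int |\nabla G|^2$ is also determined by $|G|$.

\section{Uniqueness}

We first show that the defect vanishes exactly on symmetric sets.

\begin{prop}
\label{test}
Let $E$ be bounded and of positive measure. Then $D(E) \ge 0$, with equality if and only if $E$ is centrally symmetric.
\end{prop}

\begin{proof}
Place the centroid of $E$ at the origin and let $G = \widehat{\one_E}$. The inequality is immediate from Lemma \ref{identity}. If $E$ is centrally symmetric, then $E = -E$, so $G$ is real and $D(E) = 0$.

Conversely, suppose $D(E) = 0$. Since $G(0) = |E| > 0$, on a small ball about the origin we may write $G = |G|e^{i\theta}$ with $|G| > 0$, $\theta$ smooth and $\theta(0) = 0$. By Lemma \ref{identity}, $\nabla\theta = 0$ there. So the real analytic function $\Im G$ vanishes on a ball, and hence everywhere. This means that $\one_E$ is even.
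\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
We have $|E| = |K|$, and we may assume this is positive. By \eqref{far}, $E$ is bounded. Then $D(E) = D(K) = 0$, so $E$ is centrally symmetric by Proposition \ref{test}. Translate both sets so that their centers are at the origin. Then $\widehat{\one_E}$ and $\widehat{\one_K}$ are real, have the same modulus, and are positive near the origin. They agree there, and by analyticity everywhere.
\end{proof}

For Theorem \ref{powers} we use exponential weights in place of $|x|^2$.

\begin{proof}[Proof of Theorem \ref{powers}]
For $\sigma \in \R^n$ put
\[
 L_j(\sigma) = \int u_j(x) e^{\sigma\cdot x}\, dx, \qquad L(\sigma) = \int_K e^{\sigma\cdot x}\, dx.
\]
No $u_j$ vanishes almost everywhere, so each $L_j$ is positive. By Tonelli's theorem $L_1 \cdots L_m = L^m$, so each $L_j$ is finite for $|\sigma| < c$. Therefore $U_j = \widehat{u_j}$ and $F = \widehat{\one_K}$ extend holomorphically to the tube $\{\zeta = \xi + i\sigma : |\sigma| < c\}$, where $U_1 \cdots U_m = F^m$.

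Fix $|\sigma| < c/2$. By Plancherel's theorem, H\"older's inequality and $u_j^2 \le u_j$,
\begin{align*}
 L(2\sigma) &= (2\pi)^{-n} \int |F(\xi + i\sigma)|^2\, d\xi
 = (2\pi)^{-n} \int \prod_{j} |U_j(\xi + i\sigma)|^{2/m}\, d\xi \\
 &\le \prod_j \left( (2\pi)^{-n} \int |U_j(\xi + i\sigma)|^2\, d\xi \right)^{1/m}
 = \prod_j \left( \int u_j^2\, e^{2\sigma\cdot x}\, dx \right)^{1/m} \\
 &\le \prod_j L_j(2\sigma)^{1/m} = L(2\sigma).
\end{align*}
Both inequalities are therefore equalities. The second gives $u_j^2 = u_j$ almost everywhere. (The corresponding observation for binary sequences appears in \cite{wong}.) The first says that the continuous functions $\xi \mapsto |U_j(\xi + i\sigma)|$ are proportional to one another, and hence to their geometric mean $|F(\xi + i\sigma)|$. Evaluating at $\xi = 0$, we find
\begin{equation}
\label{proportional}
 |U_j(\xi + i\sigma)| = \frac{L_j(\sigma)}{L(\sigma)}\, |F(\xi + i\sigma)|.
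\end{equation}

On a small ball about $0 \in \C^n$, the quotient $U_j/F$ has a holomorphic logarithm $\varphi$. By \eqref{proportional}, $\Re\varphi$ does not depend on $\xi$. So each holomorphic function $\partial\varphi/\partial\zeta_k$ has zero real part, and is an imaginary constant. It follows that
\[
 U_j(\zeta) = b_j e^{-ia_j\cdot\zeta} F(\zeta), \qquad a_j \in \R^n, \quad b_j > 0,
\]
first on the ball and then on the whole tube. Thus $u_j = b_j \one_{K + a_j}$, and $u_j^2 = u_j$ forces $b_j = 1$. Finally, $U_1 \cdots U_m = F^m$ gives $\sum a_j = 0$.
\end{proof}

\begin{remark}
Theorem \ref{uniqueness} does not extend to nonnegative functions. The step functions with values $(2, 5, 2)$ and $(1, 4, 4)$ on three consecutive unit intervals have the same autocorrelation. Nor does it extend to periodic sets: in the well-known pair $\{0, 1, 3, 5, 6\}$, $\{0, 1, 2, 4, 7\}$ of subsets of $\Z/12\Z$ with the same differences, only the first is symmetric. We do not know whether it holds for all sets of finite measure in $\R^n$.
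\end{remark}

\section{Stability}

Let $K$ be as in Theorem \ref{stability}, and put $F = \widehat{\one_K}$, a real function. In this section constants depend only on $n, R, v, M, s$, and $\epsilon$ is assumed small in terms of these. We will show that a set whose covariogram is close to $g_K$ has small defect, and then make the analytic continuation in Proposition \ref{test} quantitative.

First we control the high frequencies of $K$.

\begin{lemma}
\label{tail}
For all $\lambda \ge 1$,
\[
 \int_{|\xi| > \lambda} \left( F^2 + |\nabla F|^2 \right) d\xi \le C\lambda^{-s}.
\]
\end{lemma}

\begin{proof}
Let $u$ be $\one_K$ or $x_j \one_K$. By \eqref{modulus} and Plancherel's theorem, for $|h| \le 1$,
\[
 \int |e^{ih\cdot\xi} - 1|^2\, |\widehat{u}(\xi)|^2\, d\xi = (2\pi)^n \|u(\cdot + h) - u\|_{L^2}^2 \le C|h|^s.
\]
Average this over $h \in B_{1/\lambda}$. For $|\xi| > \lambda$, the average of $|e^{ih\cdot\xi} - 1|^2$ is bounded below by a positive constant depending only on $n$.
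\end{proof}

In the next two lemmas we assume that
\begin{equation}
\label{normal}
 E \subset B_{4R}, \qquad \int_E x\, dx = 0, \qquad \sup |g_E - g_K| \le \epsilon,
\end{equation}
and we write $G = \widehat{\one_E}$. Since $g_E - g_K$ is supported in $B_{8R}$, we have on all of $\R^n$
\begin{equation}
\label{moduli}
 \bigl| |G|^2 - F^2 \bigr| \le C\epsilon, \qquad \bigl| |G| - |F| \bigr| \le C\epsilon^{1/2}.
\end{equation}

\begin{lemma}
\label{small-defect}
Assume \eqref{normal}, and let $\gamma = s/(4n + 4s)$. Then $D(E) \le C\epsilon^\gamma$.
\end{lemma}

\begin{proof}
The first terms in the definitions of $D(E)$ and $D(K)$ differ by $O(\epsilon)$, and $D(K) = 0$. Hence
\begin{equation}
\label{compare}
 (2\pi)^n D(E) \le C\epsilon + \int |\nabla F|^2 - \int \bigl|\nabla|G|\bigr|^2.
\end{equation}
We bound the last integral from below by testing against a smooth approximation of $\nabla|F|$.

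Let $\lambda \ge 1$ and $0 < \delta < 1$. Choose a smooth cut-off $0 \le \chi \le 1$, supported in $B_{2\lambda}$ and equal to one on $B_\lambda$, with $|\nabla\chi| \le C$. Put
\[
 w = (F^2 + \delta^2)^{1/2}, \qquad X = \chi \nabla w = \chi\, \frac{F}{w}\, \nabla F.
\]
The derivatives of $F$ of order at most two are bounded by $C$, so $|\dv X| \le C/\delta$. Also $|X|^2 \le \chi|\nabla F|^2$. Integrating by parts and using \eqref{moduli},
\begin{align*}
 \int \nabla|G| \cdot X &= \int \nabla|F| \cdot X - \int (|G| - |F|) \dv X \\
 &\ge \int \chi\, \frac{|F|}{w}\, |\nabla F|^2 - C\lambda^n \epsilon^{1/2}\delta^{-1}.
\end{align*}
Since $|\nabla|G||^2 \ge 2\nabla|G|\cdot X - |X|^2$, it follows that
\begin{equation}
\label{lower}
 \int \bigl|\nabla|G|\bigr|^2 \ge \int \chi|\nabla F|^2 - 2\int \chi \left( 1 - \frac{|F|}{w} \right) |\nabla F|^2 - C\lambda^n \epsilon^{1/2}\delta^{-1}.
\end{equation}

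To estimate the middle term, define
\[
 \psi(t) = \int_0^t \left( 1 - \frac{|\tau|}{(\tau^2 + \delta^2)^{1/2}} \right) d\tau,
\]
which satisfies $|\psi| \le \delta$. Then
\[
 \int \chi \left( 1 - \frac{|F|}{w} \right) |\nabla F|^2 = \int \chi \nabla F \cdot \nabla\bigl(\psi(F)\bigr) = -\int \psi(F) \dv(\chi\nabla F) \le C\lambda^n\delta.
\]
Combining this with \eqref{compare}, \eqref{lower} and Lemma \ref{tail} gives
\[
 D(E) \le C\left( \epsilon + \lambda^{-s} + \lambda^n\delta + \lambda^n \epsilon^{1/2}\delta^{-1} \right).
\]
It remains to take $\delta = \epsilon^{1/4}$ and $\lambda = \epsilon^{-1/(4n + 4s)}$.
\end{proof}

A small defect controls the phase of $G$ near the origin. We now propagate this to a large ball.

\begin{lemma}
\label{continuation}
Assume \eqref{normal}, and let $N$ be the largest integer with $N^N \le \epsilon^{-\gamma/2}$. There is a constant $\kappa > 0$ such that $|G - F| \le Ce^{-N}$ on $B_{\kappa N}$.
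\end{lemma}

\begin{proof}
Let $r = 1/(4R)$. For $\xi \in B_r$ and $x \in B_{4R}$ we have $\cos(x\cdot\xi) \ge 1/2$. So on $B_r$ we have $F > 0$ and $\Re G \ge |E|/2 \ge v/4$. Write $G = |G|e^{i\theta}$ there, with $|\theta| < \pi/2$. The function $\theta$ is smooth and odd, and so has mean zero. By Poincar\'e's inequality and Lemmas \ref{identity} and \ref{small-defect},
\[
 \int_{B_r} \theta^2 \le C\int_{B_r} |\nabla\theta|^2 \le C D(E) \le C\epsilon^\gamma.
\]
Put $H = G - F$. On $B_r$ we have $|H| \le |G||\theta| + ||G| - F|$, so by \eqref{moduli},
\begin{equation}
\label{local}
 \|H\|_{L^2(B_r)} \le C\epsilon^{\gamma/2} \le CN^{-N}.
\end{equation}

Let $T$ be the Taylor polynomial of $H$ at the origin of degree $N - 1$. Since $H$ is the Fourier transform of a function bounded by one and supported in $B_{4R}$,
\begin{equation}
\label{taylor}
 |H(\xi) - T(\xi)| \le C\frac{(4R|\xi|)^N}{N!} \le C\left( \frac{4eR|\xi|}{N} \right)^N.
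\end{equation}
Together with \eqref{local}, this gives $\|T\|_{L^2(B_r)} \le C(e/N)^N$. Every polynomial $T$ of degree less than $N$ satisfies
\[
 \sup_{B_\lambda} |T| \le (C_1\lambda)^N \|T\|_{L^2(B_r)}, \qquad \lambda \ge 1,
\]
with $C_1$ depending only on $n$ and $r$. This follows by expanding $T$ in products of Legendre polynomials on a cube inscribed in $B_r$, as the $k$th Legendre polynomial is bounded by $(2\max(1, |t|))^k$ on $\R$.

Choose $\kappa$ so that $C_1\kappa \le e^{-2}$ and $4R\kappa \le e^{-2}$. For small $\epsilon$ we have $\kappa N \ge 1$. On $B_{\kappa N}$ we then obtain $|T| \le C(eC_1\kappa)^N \le Ce^{-N}$, and $|H - T| \le Ce^{-N}$ by \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We first reduce to \eqref{normal}. We have $||E| - |K|| \le \epsilon$, and $g_K$ is supported in $B_{2R}$. Therefore
\[
 \int_{|x| > 2R} g_E = |E|^2 - \int_{B_{2R}} g_E \le |E|^2 - |K|^2 + C\epsilon \le C\epsilon.
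\]
By \eqref{far}, there is a point $y$ with $|E \setminus B_{2R}(y)| \le C\epsilon$. Replacing $E$ by $E \cap B_{2R}(y)$ changes $g_E$ by at most $C\epsilon$. After translating the centroid to the origin, \eqref{normal} holds with $C\epsilon$ in place of $\epsilon$. This affects only the constants in the theorem, so we may assume \eqref{normal}.

Let $N$ and $\kappa$ be as in Lemma \ref{continuation}, and let $\lambda = \kappa N$. By Plancherel's theorem and \eqref{moduli},
\[
 \int_{|\xi| > \lambda} |G|^2 = (2\pi)^n |E| - \int_{B_\lambda} |G|^2 \le \int_{|\xi| > \lambda} F^2 + C\epsilon\lambda^n.
\]
Using Lemma \ref{continuation} inside $B_\lambda$ and Lemma \ref{tail} outside it, we conclude that
\[
 |E \sd K| = (2\pi)^{-n} \int |G - F|^2 \le C\left( N^n e^{-2N} + N^{-s} + \epsilon N^n \right) \le CN^{-s},
\]
where we used $\epsilon \le N^{-N}$. By its definition, $N$ is comparable to $\log(1/\epsilon)/\log\log(1/\epsilon)$.
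\end{proof}

We do not know whether the logarithmic rate is optimal.

\section{Nonuniqueness for smooth domains}

As in the work of Rosenblatt and Seymour \cite{rosenblatt} on finite sets, we produce two sets whose Fourier transforms differ by the reversal of a polynomial factor. The additional difficulty is to make both of them smooth balls. Let
\[
 A_1(z) = 1 - z + z^3, \qquad A_2(z) = z^3 A_1(1/z) = 1 - z^2 + z^3,
\]
so that $|A_1| = |A_2|$ on the unit circle. Define
\begin{align*}
 P_1 &= \{0, 4, 5\}, & Q_1 &= \{0, 3, 5, 6\}, \\
 P_2 &= \{0, 1, 5\}, & Q_2 &= \{0, 1, 3, 6\}.
\end{align*}
Multiplying out, one finds for $j = 1, 2$ that
\begin{equation}
\label{packets}
 \sum_{k \in P_j} z^k = A_j(z)(1 + z + z^2), \qquad \sum_{k \in Q_j} z^k = A_j(z)(1 + z + z^2 + z^3).
\end{equation}
Each domain will consist of seven rods joined by six handles, with all rod ends and handles occurring in translates of the patterns $P_j$ and $Q_j$.

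\begin{proof}[Proof of Theorem \ref{balls}]
The sets
\[
 S_j^- = Q_j \cup (P_j + 30.5), \qquad S_j^+ = (P_j + 0.5) \cup (Q_j + 30)
\]
are the left and right endpoints of seven disjoint intervals. For $j = 1$ and $j = 2$ respectively, these are
\begin{gather*}
 [0, 0.5],\ [3, 4.5],\ [5, 5.5],\ [6, 30],\ [30.5, 33],\ [34.5, 35],\ [35.5, 36]; \\
 [0, 0.5],\ [1, 1.5],\ [3, 5.5],\ [6, 30],\ [30.5, 31],\ [31.5, 33],\ [35.5, 36].
\end{gather*}
In both cases $P_j + 0.25$ has one point in each of the first three intervals, $P_j + 30.75$ has one point in each of the last three, and $P_j + 10$ and $P_j + 20$ lie in the middle one. All these points are at distance at least $1/4$ from the endpoints.

Write $x = (t, y) \in \R \times \R^{n-1}$, let $e_1 = (1, 0)$, and let $Z$ be the cylinder $\{|y| \le 1/10\}$. Fix a closed convex set $W \subset Z \cap \{t \ge |y|^2\}$ with smooth boundary that contains the origin and coincides with $Z$ for $t \ge 1/8$. Let $W'$ be its image under $t \mapsto -t$. To each interval $[a, b]$ above we associate the rod $(W + ae_1) \cap (W' + be_1)$. It is a smooth convex body, with indicator function
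\begin{equation}
\label{rod}
 \one_{W + ae_1} + \one_{W' + be_1} - \one_Z.
\end{equation}

Since $n - 1 \ge 2$, we can choose two disjoint smooth embedded arcs in $\{1/10 \le |y| < 1\} \subset \R^{n-1}$, each meeting the sphere $|y| = 1/10$ transversally and exactly at its two endpoints. We arrange that the maximum of $|y|$ is larger on the first arc than on the second. Lift them to arcs in $\R^n$, along which $t$ increases from $0.25$ to $10$ and from $20$ to $30.75$ respectively. The translates of the lifted arcs by $ke_1$, $k = 0, \dots, 5$, are pairwise disjoint, because the original arcs are disjoint and embedded.

Thicken the lifted arcs to one-handles $V$ and $V'$, attached to $Z$ from the outside and flared at their feet so that $Z \cup V \cup V'$ has smooth boundary. We take the handles thin enough that the following hold:
\begin{enumerate}
\item Their translates by $ke_1$, $k = 0, \dots, 5$, are pairwise disjoint.
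\item They lie in $\{|y| \le 1\}$ and within distance $1/20$ of their arcs.
\item The maximum of $|y|$ is larger on $V$ than on $V'$.
\end{enumerate}
Let $\Omega_j$ be the union of the seven rods and the six handles $V + ke_1$, $V' + ke_1$, $k \in P_j$. Every foot lies on the cylindrical part of a rod, so $\Omega_j$ has smooth boundary. Each of the six outer rods is joined to the middle rod by exactly one handle. Thus $\Omega_j$ is a boundary connected sum of seven balls, and is diffeomorphic to a ball.

Next we compare the covariograms. The distributions $\partial_t\one_W$ and $\partial_t\one_{W'}$ have compact support, and $\partial_t\one_Z = 0$. By \eqref{rod} and the form of $S_j^\pm$,
\[
 \partial_t \one_{\Omega_j} = \sum_{k \in P_j} \mu(\cdot - ke_1) + \sum_{k \in Q_j} \nu(\cdot - ke_1),
\]
where
\[
 \mu = \partial_t\left( \one_{W + 30.5e_1} + \one_{W' + 0.5e_1} + \one_{V \cup V'} \right), \qquad
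 \nu = \partial_t\left( \one_W + \one_{W' + 30e_1} \right)
\]
are compactly supported and independent of $j$. Putting $z = e^{-i\xi_1}$ and using \eqref{packets},
\[
 i\xi_1\, \widehat{\one_{\Omega_j}}(\xi) = A_j(z)\left[ (1 + z + z^2)\,\widehat{\mu}(\xi) + (1 + z + z^2 + z^3)\,\widehat{\nu}(\xi) \right].
\]
So the two Fourier transforms have the same modulus for $\xi_1 \neq 0$, and by continuity everywhere. Hence $g_{\Omega_1} = g_{\Omega_2}$.

It remains to show that the domains are not congruent. Both lie in $B_{18}(18e_1)$ and meet its boundary only at $0$ and $36e_1$, so in each domain these are the only two points at distance $36$. An isometry taking $\Omega_1$ to $\Omega_2$ must therefore have the form $(t, y) \mapsto (t, Oy)$ or $(t, y) \mapsto (36 - t, Oy)$, with $O$ orthogonal. The first is impossible because the domains meet the $t$-axis in different sets. The second is impossible because on both domains the maximum of $|y|$ is attained only on translates of $V$, where $t < 18$.
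\end{proof}

\begin{remark}
The handles require $n \ge 3$. We do not know whether every planar domain bounded by a smooth Jordan curve is determined by its covariogram up to translation and reflection.
\end{remark}

\begin{thebibliography}{99}

\bibitem{averkov}
G.~Averkov.
\newblock Detecting and reconstructing centrally symmetric sets from the autocorrelation: two discrete cases.
\newblock {\em Appl. Math. Lett.}, 22, 2009.

\bibitem{averkov-bianchi}
G.~Averkov and G.~Bianchi.
\newblock Confirmation of Matheron's conjecture on the covariogram of a planar convex body.
\newblock {\em J. Eur. Math. Soc.}, 11:1187--1202, 2009.

\bibitem{bbd}
C.~Benassi, G.~Bianchi, and G.~D'Ercole.
\newblock Covariogram of non-convex sets.
\newblock {\em Mathematika}, 56, 2010. arXiv:1003.4122.

\bibitem{bianchi05}
G.~Bianchi.
\newblock Matheron's conjecture for the covariogram problem.
\newblock {\em J. London Math. Soc.}, 71:203--220, 2005.

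\bibitem{bianchi16}
G.~Bianchi.
\newblock The covariogram and Fourier--Laplace transform in $\C^n$.
\newblock {\em Proc. London Math. Soc.}, 113:1--23, 2016.

\bibitem{bianchi-survey}
G.~Bianchi.
\newblock The covariogram problem.
\newblock In {\em Harmonic Analysis and Convexity}. De Gruyter, 2023.

\bibitem{cabo}
A.~J. Cabo and A.~J. Baddeley.
\newblock Line transects, covariance functions and set convergence.
\newblock {\em Adv. Appl. Probab.}, 27:585--605, 1995.

\bibitem{ggz}
R.~J. Gardner, P.~Gronchi, and C.~Zong.
\newblock Sums, projections, and sections of lattice sets, and the discrete covariogram.
\newblock {\em Discrete Comput. Geom.}, 34:391--409, 2005.

\bibitem{lieb-loss}
E.~H. Lieb and M.~Loss.
\newblock {\em Analysis}.
\newblock American Mathematical Society, second edition, 2001.

\bibitem{llsy}
Y.~Liu, X.~Lu, Q.~Sun, and K.~Yang.
\newblock A solution to the covariogram problem in $\R^3$.
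\newblock arXiv:2612.06120, 2026.

\bibitem{rosenblatt}
J.~Rosenblatt and P.~D. Seymour.
\newblock The structure of homometric sets.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 3:343--350, 1982.

\bibitem{wong}
W.~H. Wong, Y.~Lou, S.~Marchesini, and T.~Zeng.
\newblock One-dimensional phase retrieval: regularization, box relaxation and uniqueness.
\newblock arXiv:1904.10157, 2019.

\bibitem{xia-xu}
Y.~Xia and Z.~Xu.
\newblock Fourier phase retrieval for finite unions of intervals.
\newblock arXiv:2606.19855, 2026.

\end{thebibliography}

\end{document}
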